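\documentclass[reqno,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Md}{\mathbb{M}_{\rm dev}}
\newcommand{\C}{\mathbb{C}^{\rm red}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mb}{\mathcal{M}_b}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\Hau}{\mathcal{H}^1}
\newcommand{\tom}{\widetilde{\omega}}
\newcommand{\tOm}{\widetilde{\Omega}}
\newcommand{\Rr}{\mathbf{R}^{\rm red}}
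\newcommand{\Kr}{K^{\rm red}}
\newcommand{\Aeps}{\mathcal{A}^{\eps}}
\newcommand{\Qeps}{\mathcal{Q}^{\eps}_{\rm el}}
\newcommand{\Qhard}{\mathcal{Q}^{\eps}_{\rm hard}}
\newcommand{\Reps}{\mathcal{R}^{\eps}}
\newcommand{\Ahom}{\mathcal{A}^{\rm hom}}
\newcommand{\Qhom}{\mathcal{Q}^{\rm hom}}
\newcommand{\Rhom}{\mathcal{R}^{\rm hom}}
\newcommand{\Khom}{\mathcal{K}^{\rm hom}}
\newcommand{\Kcell}{\mathcal{K}^{\rm cell}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\res}{\lfloor}
\newcommand{\wstar}{\xrightharpoonup{*}}
\newcommand{\wtwo}{\xrightharpoonup{2}}
\newcommand{\stwo}{\xrightarrow{2}}
\newcommand{\wstwo}{\xrightharpoonup{2-*}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Elasto-plastic plates with vanishing hardening]{A short proof of the homogenization theorem for elasto-plastic plates with vanishing hardening}
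\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bu\v{z}an\v{c}i\'c, Vel\v{c}i\'c and \v{Z}ubrini\'c on periodic elasto-plastic Kirchhoff--Love plates whose period and hardening vanish together. The quasistatic evolutions of such plates converge to a two-scale perfectly plastic evolution, whose dissipation on the interfaces is a non-local inf-convolution. The yield sets need not be ordered.

The proof has two ingredients. First, we sum a localized displacement over the period lattice. The resulting periodic displacement gives both the correctors and the structure of the plastic strain at the interfaces. Second, we obtain the principle of maximum plastic work by splitting an interfacial jump in two and translating each part into its own phase. Unfolding, disintegration, traces of stresses and stress--strain duality measures are not used. An example shows that the condition on the initial hardening in the original statement has to be read with squared norms.
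\end{abstract}

\maketitle

\section{Introduction}

This work concerns the quasistatic evolution of a Kirchhoff--Love plate made of finitely many elasto-plastic phases, arranged with period $\eps$, whose hardening is of order $\delta(\eps)\to0$. Bu\v{z}an\v{c}i\'c, Vel\v{c}i\'c and \v{Z}ubrini\'c \cite[Section~4.6]{BVZ} proved that these evolutions converge to a two-scale perfectly plastic one. The limit plastic strain is a measure and may charge the interfaces between phases. They identified the dissipation there as an inf-convolution in which one integrates across the thickness before minimizing. Our purpose is to give a short, self-contained proof of this theorem, the main result of \cite{BVZ}. It appears below as Theorem~\ref{main}. The derivation of the plate model from three dimensions \cite[Section~3]{BVZ} is a separate result and is not used.

We first recall the earlier work on which the theorem rests. Evolutions with hardening belong to the theory of rate-independent systems \cite{MR}, and their homogenization was studied in \cite{MT}. The variational theory of perfect plasticity is developed in \cite{DDM}, and the perfectly plastic plate is derived in \cite{DM}. For heterogeneous bodies, Francfort and Giacomini \cite{FG12} introduced an inf-convolution on the interfaces and justified it by vanishing hardening; see \cite{Sol} for a dual description. In \cite{FG14} they homogenized this model, deducing global stability from an inequality between dissipation and plastic work. Their method was adapted to plates in \cite{BDV1,BDV2}. In the regime closest to ours, \cite{BDV2} assumes that adjacent yield sets are ordered, and \cite{BVZ} does not.

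As in these papers, the theorem follows from compactness, lower semicontinuity of the dissipation, and the plastic work inequality. In \cite{BVZ} the first two are obtained from unfolding in $BD$ and $BH$, a duality description and a disintegration of the correctors, and trace theory in $BH$. The third uses traces of stresses and bending moments, duality measures on the cell, a further disintegration, and a two-scale duality measure. Several of these tools are imported from \cite{FG14,BDV1,BDV2}. We replace all of them by two elementary constructions.

The first is \emph{periodization}. We multiply the displacement by a test function of the slow variable and add up its translates over the lattice. This produces a displacement on the torus, whose strain is the localized strain read modulo the period. The correctors are then given by a formula, and the structure at an interface follows from one integration by parts along it (Proposition~\ref{folding}). The second is \emph{translation of jumps}. Mollification proves the plastic work inequality up to an error controlled by the mass of the plastic strain on the interfaces. A smooth jump can be translated into either adjacent phase, and then this error is zero. By linearity we may split a general jump and send the two parts in opposite directions, which is exactly what the inf-convolution measures (Proposition~\ref{cell}).

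Several ideas below are borrowed. Taking limits phase by phase comes from \cite{FG12,FG14}, and averages in the slow variable already occur in \cite[Section~4.3.3]{BVZ}. Periodization is classical: it is the Gelfand transform at quasimomentum zero (see, e.g., \cite{LZ} for this transform in homogenization). Localizing, translating and mollifying is a standard device near a boundary; see \cite{Mora}. The work closest to our use of translations is \cite{FG26}, where they give recovery sequences for a scalar static problem with two ordered yield sets. The estimate in time follows \cite[Theorem~5.2]{DDM}, and the advantage of having such estimates a priori was pointed out in \cite{Sol2}. The only results used without proof are the textbook facts collected in Section~\ref{prelim}.

One hypothesis needs a comment. We assume that the initial hardening energy tends to zero, which holds if $\delta(\eps)(\|p_0^\eps\|_{L^2}^2+\|\alpha_0^\eps\|_{L^2}^2)\to0$. In the statement in \cite{BVZ} these norms are printed without squares, although the proof there uses the vanishing of the energy. Remark~\ref{squares} shows that the statement without squares is false. Apart from this correction, our hypotheses are implied by those of \cite{BVZ}, and the conclusion is the same.

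The paper is organized as follows. Section~\ref{prelim} fixes the notation and lists the standard facts. Section~\ref{homog} describes the model, establishes the three properties above, and ends with the convergence theorem.

\section{Notation and preliminary results}\label{prelim}

We write $x=(x',x_3)\in\R^2\times\R$, $I=(-\frac12,\frac12)$ and $\Y=\R^2/\mathbb{Z}^2$. We fix bounded Lipschitz open sets $\omega\Subset\tom\subset\R^2$ and put
\[
\Omega=\omega\times I,\qquad \tOm=\tom\times I,\qquad X=\tOm\times\Y,\qquad Z=I\times\Y .
\]
The space of symmetric $2\times2$ matrices is $\M$, that of symmetric trace-free $3\times3$ matrices is $\Md$, and $p^{1,2}$ is the upper left $2\times2$ block of $p\in\Md$. We write $a\odot b=\sym(a\otimes b)$. The parameter $\eps$ runs through a sequence tending to zero, and constants $C$ do not depend on it.

Finite Radon measures form the space $\Mb$, with the total variation norm $\|\cdot\|$. Integrable functions are identified with measures. For a measure $M$ on $X$ or $Z$ and a Borel set $A\subset\Y$, we denote by $M\res A$ the restriction of $M$ to $\{y\in A\}$. The \emph{moments} $\overline M$ and $\widehat M$ are obtained from $M$ and $12x_3M$ by integrating out $x_3$.

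If $M$ is a measure in $x'\in\tom$ and other variables, its \emph{average} against $\phi\in C_c^\infty(\tom)$ is the measure
\[
M^\phi(B)=\int_{\tom\times B}\phi(x')\,dM
\]
in the other variables. A measure is determined by its averages. Averaging commutes with moments, and with restriction, multiplication, differentiation and convolution in the other variables.

For a functional $\mathcal R$ and a function $f$ of time, $\V_{\mathcal R}(f;0,t)$ is the supremum of $\sum_k\mathcal R(f(t_k)-f(t_{k-1}))$ over the partitions of $[0,t]$.

\subsection{Convex functions of measures}
Let $R$ be the support function of a compact convex set $K\subset\M$ containing $0$. For an $\M$-valued measure $M$, let $R(M)=R(dM/d|M|)\,|M|$. Its total mass is
\[
\int R(M)=\sup\Big\{\int\psi:dM\ :\ \psi \text{ continuous, compactly supported, with values in }K\Big\};
\]
see \cite{DT}. This functional is weakly* lower semicontinuous, Lipschitz in norm, and additive on mutually singular measures. The formula also gives
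\begin{equation}\label{jensen}
\int R(M^\phi)\le\int\phi\,dR(M)\qquad\text{for }\phi\ge0 .
\end{equation}

\subsection{Two-scale convergence}\label{twoscale}
The \emph{lift} of $f^\eps\in L^1(\tOm)$ is the image of the measure $f^\eps dx$ under the injective map $x\mapsto(x,x'/\eps)\in X$. Lifting preserves the norm and the functionals $\int R(\cdot)$. We write $f^\eps\wstwo M$ if the lifts converge weakly* to $M$ in $\Mb(X)$. Such a sequence is bounded in $L^1$, and every bounded sequence has a subsequence of this kind. If $f^\eps$ is bounded in $L^2$, the limit is a function $f\in L^2(X)$ with $\|f\|_{L^2}\le\liminf\|f^\eps\|_{L^2}$, and $f^\eps$ converges weakly to $\int_\Y f\,dy$. We then write $f^\eps\wtwo f$, and $f^\eps\stwo f$ if also the $L^2$ norms converge to that of $f$.

Let $a\in L^\infty(\Y)$. Both $\wtwo$ and $\stwo$ are preserved by restriction to $\Omega$, and by multiplying the sequence by $a(x'/\eps)$ and the limit by $a(y)$. If $f^\eps\to f$ in $L^1(\tOm)$, then $a(x'/\eps)f^\eps\wstwo a(y)f(x)$. We refer to \cite{All,MT}.

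\subsection{Kirchhoff--Love displacements}\label{KL}
A Kirchhoff--Love displacement has the form $(\bar u-x_3\nabla u_3,u_3)$, with $\bar u$ and $u_3$ depending on $x'$ only. We identify it with the pair $u=(\bar u,u_3)$, and \emph{products and convolutions always act on the pair}. Its strain is
\[
\E u=\sym\nabla\bar u-x_3\nabla^2u_3 .
\]
The same expression in the variable $y$ is denoted by $\E_y$. The spaces $H^1_{KL}$ and $BD_{KL}$ consist of the pairs in $H^1\times H^2$ and $BD\times BH$. Here $BH$ is the space of $W^{1,1}$ functions with gradient in $BV$. Weak* convergence in $BD(\tOm)$ amounts to convergence of the pairs in $L^1\times W^{1,1}$ and weak* convergence of the strains. The Leibniz rule reads
\begin{equation}\label{leibniz}
\E(\phi u)=\phi\,\E u+B_\phi u,\qquad B_\phi u=\bar u\odot\nabla\phi-x_3\big(2\nabla u_3\odot\nabla\phi+u_3\nabla^2\phi\big),
\end{equation}
and $B_\phi$ is continuous from $L^1\times W^{1,1}$ to $L^1$. We need two classical facts.
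\begin{itemize}
\item[(F1)] Bounded sequences in $BD(\tOm)$ have weakly* convergent subsequences. If $u\in BD_{KL}(\tOm)$ vanishes outside $\overline\Omega$, then $\|u\|_{BD(\tOm)}\le C\|\E u\|$. See \cite[Chapter~II]{Temam}.
\item[(F2)] If $V$ is a planar vector field in $BD$, then $\sym\nabla V$ vanishes on $\Hau$-null sets. On a $C^1$ curve with normal $\nu$ it equals $[V]\odot\nu\,\Hau$, where $[V]$ is the jump. If $V\in BV$, the same holds for $\nabla V$, with $[V]\otimes\nu$. See \cite[Section~3]{ACDM} and \cite[Section~3.7]{AFP}.
\end{itemize}

\section{Homogenization with vanishing hardening}\label{homog}

We describe the material in Section~\ref{phases} and estimate the evolutions in Section~\ref{apriori}. In Section~\ref{limits} we identify the two-scale limits by periodization. Sections~\ref{lscsec} and~\ref{stresses} contain the two inequalities for the limit dissipation. The convergence theorem follows in Section~\ref{evol}.

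\subsection{Phase decomposition}\label{phases}
The phases are finitely many disjoint Lipschitz open sets $\Y_i\subset\Y$ whose closures cover $\Y$. Let $\Gamma_{ij}=\partial\Y_i\cap\partial\Y_j$ for $i\ne j$, and $\Gamma=\bigcup_i\partial\Y_i$. We assume that $\Gamma\setminus S$ is a one-dimensional $C^2$ submanifold for some compact $S\subset\Gamma$ with $\Hau(S)=0$. We fix a continuous unit normal $\nu$ and unit tangent $\tau$ on it.

Each point of $\Gamma\setminus S$ lies in a rectangle $O$, disjoint from $S$, in which suitable orthonormal coordinates give
\[
\Gamma\cap O=\{h=0\},\qquad h(y)=y_2-g(y_1),\qquad g\in C^2(\R),
\]
and $\{h>0\}$ and $\{h<0\}$ are connected. Each of these two sets lies in one phase. The two phases differ, since a Lipschitz set lies on one side of its boundary. Hence the sets $\Gamma_{ij}\setminus S$, $i<j$, partition $\Gamma\setminus S$. We call $O$ an \emph{$i$-chart} if $O\cap\Y_i=\{h>0\}$. Countably many $i$-charts cover $\partial\Y_i\setminus S$.

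The following coefficients are constant on each phase: a symmetric positive definite tensor $\C(y)$ on $\M$, a symmetric non-negative tensor $\mathbb H_{\rm kin}(y)$ on $\Md$, and a number $H_{\rm iso}(y)\ge0$. The yield set $K_i$ of phase $i$ is a compact convex neighbourhood of $0$ in $\Md$. Its support function is $\mathbf R_i$, and $\mathbf R(y,\cdot)=\mathbf R_i$ for $y\in\Y_i$.

For $\sigma\in\M$, let $\sigma^\flat\in\Md$ be the deviatoric part of the $3\times3$ matrix obtained by padding $\sigma$ with zeros, so that $\sigma^\flat:\xi=\sigma:\xi^{1,2}$ for $\xi\in\Md$. The reduced yield set $\Kr_i=\{\sigma:\sigma^\flat\in K_i\}$ is a compact convex neighbourhood of $0$ in $\M$. We denote its support function by $\Rr_i$. Since $K_i$ is determined by its support function,
\begin{equation}\label{reduced}
\Kr_i=\{\sigma\in\M\ :\ \sigma:\xi^{1,2}\le\mathbf R_i(\xi)\ \text{ for all }\xi\in\Md\},\qquad \Rr_i(\xi^{1,2})\le\mathbf R_i(\xi).
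\end{equation}

\subsection{A priori estimates}\label{apriori}
For $w\in H^1_{KL}(\tOm)$, let $\Aeps(w)$ be the set of all $(u,e,p,\alpha)$ in $H^1_{KL}(\Omega)\times L^2(\Omega;\M)\times L^2(\Omega;\Md)\times L^2(\Omega)$ such that
\[
\E u=e+p^{1,2}\quad\text{and}\quad \mathbf R(x'/\eps,p)\le\alpha\quad\text{a.e. in }\Omega,
\]
and the displacements $u$ and $w$ agree on $\partial\omega\times I$. We extend these quadruples to $\tOm$ by $(w,\E w,0,0)$, so that $u\in H^1_{KL}(\tOm)$. With all coefficients evaluated at $x'/\eps$, set
\[
\Qeps(e)=\frac12\int_\Omega\C e:e\,dx,\qquad \Qhard(p,\alpha)=\frac12\int_\Omega\big(\mathbb H_{\rm kin}p:p+H_{\rm iso}\alpha^2\big)\,dx .
\]
The dissipation $\Reps(p,\alpha)$ is $\int_\Omega\mathbf R(x'/\eps,p)\,dx$ if $\mathbf R(x'/\eps,p)\le\alpha$ a.e., and $+\infty$ otherwise. Let $0<\delta(\eps)\to0$. For $z=(e,p,\alpha)$ we define a seminorm by
\[
\tfrac12|z|_\eps^2=\Qeps(e)+\delta(\eps)\Qhard(p,\alpha),
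\]
and write $\langle\cdot,\cdot\rangle_\eps$ for the associated bilinear form. Time-dependent boundary data $w$ are always absolutely continuous from $[0,T]$ to $H^1_{KL}(\tOm)$. We put $\ell(t)=\int_0^t\|\E\dot w\|_{L^2(\tOm)}\,ds$.

\begin{definition}
An \emph{$\eps$-quasistatic evolution} is a map $t\mapsto(u^\eps,z^\eps)(t)=(u^\eps,e^\eps,p^\eps,\alpha^\eps)(t)\in\Aeps(w(t))$ such that, for all $t\in[0,T]$ and all $(v,\eta,\pi,\beta)\in\Aeps(w(t))$,
\begin{gather}
\tfrac12|z^\eps(t)|_\eps^2\le\tfrac12|(\eta,\pi,\beta)|_\eps^2+\Reps\big(\pi-p^\eps(t),\beta-\alpha^\eps(t)\big),\label{Seps}\\
\tfrac12|z^\eps(t)|_\eps^2+\V_{\Reps}(p^\eps,\alpha^\eps;0,t)=\tfrac12|z^\eps(0)|_\eps^2+\int_0^t\!\!\int_\Omega\sigma^\eps:\E\dot w\,dx\,ds.\label{Eeps}
\end{gather}
Here $\sigma^\eps=\C(x'/\eps)e^\eps$ is the stress.
\end{definition}

\begin{lemma}\label{estimates}
An $\eps$-quasistatic evolution satisfies
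\begin{equation}\label{euler}
\langle z^\eps(t),(\eta,\pi,\beta)\rangle_\eps+\Reps(\pi,\beta)\ge0\qquad\text{for all }(v,\eta,\pi,\beta)\in\Aeps(0).
\end{equation}
If $\sup_\eps|z^\eps(0)|_\eps<\infty$, then for $s\le t$
\begin{equation}\label{equi}
|z^\eps(t)-z^\eps(s)|_\eps+\|p^\eps(t)-p^\eps(s)\|_{L^1}\le C\big(\ell(t)-\ell(s)\big).
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $\eps$ on the unknowns. By subadditivity of $\mathbf R$, the quadruple $(u,z)(t)+r(v,\eta,\pi,\beta)$ is admissible in \eqref{Seps} for $r>0$. Letting $r\to0$ gives \eqref{euler}.

Let $D=\Reps(p(t)-p(s),\alpha(t)-\alpha(s))$. By \eqref{Eeps},
\begin{equation}\label{incr}
\tfrac12|z(t)|_\eps^2-\tfrac12|z(s)|_\eps^2+D\le\int_s^t\!\!\int_\Omega\sigma(r):\E\dot w(r)\,dx\,dr .
\end{equation}
Since $D<\infty$, the increment of $(u-w,e-\E w,p,\alpha)$ from $s$ to $t$ belongs to $\Aeps(0)$. We use it in \eqref{euler} at time $s$ and subtract the result from \eqref{incr}:
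\[
\tfrac12|z(t)-z(s)|_\eps^2\le\int_s^t\!\!\int_\Omega(\sigma(r)-\sigma(s)):\E\dot w(r)\,dx\,dr .
\]
The right-hand side is continuous in $t$. Hence $m=\sup_{r\in[s,t]}|z(r)-z(s)|_\eps$ is finite, and $m^2\le Cm(\ell(t)-\ell(s))$. This bounds the first term in \eqref{equi}, and in particular $|z(t)|_\eps\le C$. Now \eqref{incr} gives $D\le C(\ell(t)-\ell(s))$, which bounds the second term.
\end{proof}

\subsection{Two-scale limits and correctors}\label{limits}
We now define the limit configurations and show that they can be recognized from their averages.

\begin{definition}
For $w\in H^1_{KL}(\tOm)$, the class $\Ahom(w)$ consists of the triples $(u,E,P)\in BD_{KL}(\tOm)\times L^2(X;\M)\times\Mb(X;\M)$ that equal $(w,\E w,0)$ for $x'\notin\overline\omega$ and \emph{admit correctors}. This means that
\begin{equation}\label{compat}
\Lambda:=E+P-\E u\otimes\Leb^2_y=\E_y(\mu,\kappa)
\end{equation}
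for some $(\mu,\kappa)\in\Mb(\tom\times\Y;\R^2\times\R)$ such that $\sym\nabla_y\mu$ and $\nabla_y^2\kappa$ are finite measures and $(\mu,\kappa)(B\times\Y)=0$ for all Borel sets $B\subset\tom$.
\end{definition}

A measure $L\in\Mb(Z;\M)$ is called a \emph{periodic strain} if $L=\E_yv$ for a pair $v=(\bar v,v_3)$ of distributions on $\Y$. Then $\overline L=\sym\nabla\bar v$ and $\widehat L=-\nabla^2v_3$. Let $G\in W^{1,3/2}(\Y)$ be the Green function of the torus, that is, the zero-mean solution of $\Delta G=\delta_0-1$. Since $\Delta\bar v=2\dive\overline L-\nabla\tr\overline L$ and $\Delta v_3=-\tr\widehat L$, the zero-mean choice of $v$ is
\begin{equation}\label{green}
v=\mathcal GL:=\Big(\big(2\overline L-(\tr\overline L)\,{\rm Id}\big)*\nabla G,\ -(\tr\widehat L)*G\Big).
\end{equation}
Young's inequality gives
\begin{equation}\label{poincare}
\|\bar v\|_{L^{3/2}}+\|v_3\|_{W^{1,3/2}}\le C\|\E_yv\| .
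\end{equation}
Consequently $v\in BD(\Y)\times BH(\Y)$, and the weak* limit of a sequence of periodic strains is a periodic strain.

For $c=(\bar c,\hat c)\in\R^2\times\R$, put $J_\nu c=\bar c\odot\nu+x_3\hat c\,\nu\otimes\nu$. We say that an $\M$-valued measure $M$ on $X$ (or on $Z$) is of \emph{jump type} if
\begin{equation}\label{jump}
M\res(\Gamma\setminus S)=(J_\nu c)\,\zeta\otimes\Leb^1_{x_3}
\end{equation}
for a finite measure $\zeta\ge0$ on $\tom\times(\Gamma\setminus S)$ (or on $\Gamma\setminus S$) and a Borel map $c\in L^1(\zeta)$. Nothing is required away from $\Gamma\setminus S$. Writing matrices in the frame $(\tau,\nu)$ and taking $\zeta=|\overline M|+|\widehat M|$, one sees that \eqref{jump} is equivalent to
\begin{equation}\label{jumplinear}
M=(\overline M+x_3\widehat M)\otimes\Leb^1_{x_3},\qquad \tau\cdot\overline M\tau=0,\qquad\widehat M\tau=0\qquad\text{on }\{y\in\Gamma\setminus S\}.
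\end{equation}
These conditions are linear and do not involve $x'$. Thus a measure on $X$ is of jump type if and only if all its averages are.

\begin{lemma}\label{averages}
A triple $(u,E,P)$ admits correctors if and only if $\Lambda^\phi$ is a periodic strain for every $\phi\in C_c^\infty(\tom)$. In that case $P$ is of jump type, and $P\res N=0$ whenever $\Hau(N)=0$.
\end{lemma}

\begin{proof}
Averaging \eqref{compat} shows that the condition is necessary. Conversely, define $(\mu,\kappa)=\mathcal G\Lambda$ by \eqref{green}, with convolution in $y$. The kernels are integrable and have zero mean, so this is a finite measure with $(\mu,\kappa)(B\times\Y)=0$. For every $\phi$ we have $\E_y(\mu^\phi,\kappa^\phi)=\E_y\mathcal G(\Lambda^\phi)=\Lambda^\phi$. Hence \eqref{compat} holds, with $\sym\nabla_y\mu=\overline\Lambda$ and $\nabla_y^2\kappa=-\widehat\Lambda$.

It suffices to prove the last assertion for each $P^\phi$. This measure differs from a periodic strain $\E_yv$ by the integrable function $(\E u)^\phi-E^\phi$. We apply (F2) to $\bar v$ and to $\nabla v_3$, and note that $[\nabla v_3]\otimes\nu$ annihilates $\tau$. This gives \eqref{jumplinear} and the claim on null sets.
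\end{proof}

The next proposition is the first of the two main steps.

\begin{proposition}\label{folding}
Let $(u^\eps,e^\eps,p^\eps,\alpha^\eps)\in\Aeps(w)$ satisfy
\begin{equation}\label{conv}
u^\eps\wstar u\ \text{ in }BD(\tOm),\qquad e^\eps\wtwo E,\qquad (p^\eps)^{1,2}\wstwo P .
\end{equation}
Then $(u,E,P)\in\Ahom(w)$. If $\one_{\Y_i}(x'/\eps)(p^\eps)^{1,2}\wstwo P_i$ along a subsequence, then $P_i$ is of jump type.
\end{proposition}

\begin{proof}
\noindent{\bf Step 1: \em Periodization.}
Fix $\phi\in C_c^\infty(\tom)$ and extend $\phi u^\eps$ by zero. Define $v^\eps\in H^1(\Y;\R^2)\times H^2(\Y)$ by
\[
\bar v^\eps(y)=\eps\sum_{k\in\mathbb Z^2}(\phi\bar u^\eps)(\eps y+\eps k),\qquad v_3^\eps(y)=\sum_{k\in\mathbb Z^2}(\phi u_3^\eps)(\eps y+\eps k),
\]
and then subtract the mean values. We have $\E_yv^\eps(x_3,y)=\eps^2\sum_k\E(\phi u^\eps)(\eps y+\eps k,x_3)$. A change of variables and \eqref{leibniz} give, for every bounded Borel map $\psi:Z\to\M$,
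\begin{equation}\label{fold}
\int_Z\psi:\E_yv^\eps\,dx_3\,dy=\int_{\tOm}\psi(x_3,x'/\eps):\big(\phi\,e^\eps+\phi\,(p^\eps)^{1,2}+B_\phi u^\eps\big)\,dx .
\end{equation}
In particular $\|\E_yv^\eps\|\le C$. Moreover $B_\phi u^\eps\to B_\phi u$ in $L^1$. Since $\phi u$ has compact support, the integral of $\E(\phi u)$ in $x'$ is zero, that is, $\int B_\phi u\,dx'=-(\E u)^\phi$. Hence \eqref{fold} shows that $\E_yv^\eps\wstar\Lambda^\phi$. Thus $\Lambda^\phi$ is a periodic strain, and Lemma~\ref{averages} provides the correctors. The conditions for $x'\notin\overline\omega$ pass to the limit, so $(u,E,P)\in\Ahom(w)$.

\smallskip
\noindent{\bf Step 2: \em The limit from one phase.}
Along a further subsequence, $\one_{\Y_i}\sym\nabla\bar v^\eps\wstar M_0$ and $\one_{\Y_i}\nabla^2v_3^\eps\wstar M_1$ in $\Mb(\Y;\M)$. Both limits are supported in $\overline{\Y}_i$. Using \eqref{fold} with $\one_{\Y_i}\psi$ in place of $\psi$, we get
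\[
(M_0-x_3M_1)\otimes\Leb^1_{x_3}=P_i^\phi+\one_{\Y_i}\big(E^\phi-(\E u)^\phi\big).
\]
The last term is an integrable function. By \eqref{jumplinear}, it remains to show that $\tau\cdot M_0\tau=0$ and $M_1\tau=0$ on $\Gamma\cap O$ for every $i$-chart $O$.

Extend $\tau$ to $O$ as a function of $y_1$. Then $\tau$ is of class $C^1$ and $\tau\cdot\nabla h=0$. Let $\theta_r=(1-|h|/r)^+$, let $a\in C^1_c(O;\R^2)$, and let $V\in H^1(\Y;\R^2)$. Integration by parts gives
\[
\Big|\int_{\Y_i}\theta_r\,(a\otimes\tau):\nabla V\,dy\Big|=\Big|\int_{\Y_i}\theta_r\,V\cdot\dive(a\otimes\tau)\,dy\Big|\le C_a\,r^{1/3}\|V\|_{L^{3/2}} ,
\]
because both the boundary term and the term with $\nabla\theta_r$ contain the factor $\tau\cdot\nabla h$. By \eqref{poincare}, $\bar v^\eps$ and $\nabla v_3^\eps$ are bounded in $L^{3/2}$. We take $V=\nabla v_3^\eps$, and let first $\eps\to0$ and then $r\to0$. This gives $\int_\Gamma(a\otimes\tau):dM_1=0$. Next we take $V=\bar v^\eps$ and $a=f\tau$ with $f\in C^1_c(O)$, so that $a\otimes\tau$ is symmetric. In the same way, $\int_\Gamma f\,(\tau\otimes\tau):dM_0=0$. As $a$, $f$ and $\phi$ are arbitrary, the proof is complete.
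\end{proof}

\subsection{Lower semicontinuity of the dissipation functional}\label{lscsec}
We recall the limit functionals of \cite{BVZ}. The elastic energy is
\[
\Qhom(E)=\frac12\int_{\Omega\times\Y}\C(y)E:E\,dx\,dy .
\]
For $c\in\R^3$ let
\[
\Phi_i(\nu,c)=\int_I\Rr_i(J_\nu c)\,dx_3,\qquad \Rr_{ij}(\nu,c)=\inf_{a\in\R^3}\big\{\Phi_i(\nu,a)+\Phi_j(\nu,c-a)\big\}.
\]
The function $\Phi_i$ is continuous, and $C^{-1}|c|\le\Phi_i(\nu,c)\le C|c|$. If $P\in\Mb(X;\M)$ is of jump type, with $c$ and $\zeta$ as in \eqref{jump}, its dissipation is
\begin{equation}\label{Rhom}
\Rhom(P)=\sum_i\int\Rr_i(P\res\Y_i)+\sum_{i<j}\int_{\tom\times(\Gamma_{ij}\setminus S)}\Rr_{ij}(\nu,c)\,d\zeta .
\end{equation}
By positive homogeneity this does not depend on the choice of $(c,\zeta)$. Nor does it depend on the orientation of $\nu$.

A \emph{splitting} of a measure $P$ on $X$ or $Z$ is a family $(P_i)$ of measures of jump type such that $P=\sum_iP_i$ and $P_i=P_i\res\overline{\Y}_i$. We use \eqref{Rhom} only through the following reformulation.

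\begin{lemma}\label{splitting}
If $(u,E,P)\in\Ahom(w)$, then
\[
\Rhom(P)=\inf\Big\{\sum_i\int\Rr_i(P_i)\ :\ (P_i)\text{ is a splitting of }P\Big\}.
\]
The infimum is unchanged if one also requires $|P_i|\ll|P|$ for all $i$.
\end{lemma}

\begin{proof}
Given a splitting, represent all $P_i$ as in \eqref{jump} with a common $\zeta$ and densities $c^i$. We have $P=P_i$ over $\Y_i$. Over $\Gamma_{ij}\setminus S$ we have $P=P_i+P_j$ and $\Rr_{ij}(\nu,c^i+c^j)\le\Phi_i(\nu,c^i)+\Phi_j(\nu,c^j)$. Hence $\Rhom(P)\le\sum_i\int\Rr_i(P_i)$.

Conversely, represent $P$ with $|c|=1$, so that $\zeta\otimes\Leb^1_{x_3}\ll|P|$. Fix $\gamma>0$ and a dense sequence $(a_n)$ in $\R^3$. At each point of $\tom\times(\Gamma_{ij}\setminus S)$, $i<j$, let $c^i$ be the first $a_n$ with
\[
\Phi_i(\nu,a_n)+\Phi_j(\nu,c-a_n)<\Rr_{ij}(\nu,c)+\gamma .
\]
Set $c^j=c-c^i$ there, and $c^k=0$ for $k\ne i,j$. These maps are Borel and bounded. Since $P\res S=0$, the measures $P_i=P\res\Y_i+(J_\nu c^i)\,\zeta\otimes\Leb^1_{x_3}$ form a splitting. They satisfy $|P_i|\ll|P|$ and $\sum_i\int\Rr_i(P_i)\le\Rhom(P)+\gamma\|\zeta\|$.
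\end{proof}

\begin{theorem}\label{lsc}
If $(u^\eps,e^\eps,p^\eps,\alpha^\eps)\in\Aeps(w)$ satisfy \eqref{conv}, then
\[
\Qhom(E)\le\liminf_\eps\Qeps(e^\eps),\qquad\Rhom(P)\le\liminf_\eps\Reps(p^\eps,\alpha^\eps).
\]
\end{theorem}

\begin{proof}
The first inequality is the lower semicontinuity of the $L^2$ norm, applied to $\C(x'/\eps)^{1/2}e^\eps$ on $\Omega$. For the second, take a subsequence that realizes the lower limit and along which $q_i^\eps:=\one_{\Y_i}(x'/\eps)(p^\eps)^{1,2}\wstwo P_i$ for all $i$. By Proposition~\ref{folding}, $(P_i)$ is a splitting of $P$. Lemma~\ref{splitting}, weak* lower semicontinuity applied to the lifts, and \eqref{reduced} give
\[
\Rhom(P)\le\sum_i\int\Rr_i(P_i)\le\liminf_\eps\sum_i\int_\Omega\Rr_i(q_i^\eps)\,dx\le\lim_\eps\Reps(p^\eps,\alpha^\eps).\qedhere
\]
\end{proof}

\subsection{Limit stresses and lower bound for the dissipation}\label{stresses}
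We identify the limits of the stresses, and prove the plastic work inequality first on the cell and then on the plate.

\begin{definition}
The set $\Kcell$ consists of all $\Sigma\in L^\infty(Z;\M)$ such that $\Sigma\in\Kr_i$ a.e. in $I\times\Y_i$ for each $i$, and $\int_Z\Sigma:\E_yv=0$ for every smooth pair $v$ on $\Y$. The set $\Khom$ consists of all $\Sigma\in L^\infty(\Omega\times\Y;\M)$ such that $\Sigma(x',\cdot)\in\Kcell$ for a.e. $x'\in\omega$, and
\begin{equation}\label{macro}
\int_{\Omega\times\Y}\Sigma:\E v\,dx\,dy=0\qquad\text{for every }v\in C_c^\infty(\omega;\R^2\times\R).
\end{equation}
\end{definition}

\begin{lemma}\label{limitstress}
Let $z^\eps=(e^\eps,p^\eps,\alpha^\eps)$ satisfy \eqref{euler}, $|z^\eps|_\eps\le C$ and $e^\eps\wtwo E$. Then $\Sigma=\C(y)E$ belongs to $\Khom$.
\end{lemma}

\begin{proof}
We have $\sigma^\eps\wtwo\Sigma$. Testing \eqref{euler} with $\pm(v,\E v,0,0)$ gives $\int_\Omega\sigma^\eps:\E v=0$ for all $v\in C_c^\infty(\omega;\R^2\times\R)$, and \eqref{macro} follows. Now let $v$ be a smooth pair on $\Y$ and $\phi\in C_c^\infty(\omega)$. The strain of $\phi(x')\big(\eps\bar v(x'/\eps),\eps^2v_3(x'/\eps)\big)$ is $\phi(x')(\E_yv)(x_3,x'/\eps)+O(\eps)$. Hence $\int\phi\,\Sigma:\E_yv=0$. Letting $v$ range over a countable $C^2$-dense set, we obtain the cell equilibrium for a.e. $x'$.

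Finally, let $\xi\in\Md$ and $0\le f\in C_c(\Omega\times\Y_i)$. Put $(\pi,\beta)=f(x,x'/\eps)\,(\xi,\mathbf R_i(\xi))$ and test \eqref{euler} with $(0,-\pi^{1,2},\pi,\beta)$. By the Cauchy--Schwarz inequality,
\[
\int_\Omega f(x,x'/\eps)\big(\sigma^\eps:\xi^{1,2}-\mathbf R_i(\xi)\big)\,dx\le\langle z^\eps,(0,\pi,\beta)\rangle_\eps\le C\sqrt{\delta(\eps)} .
\]
Thus $\Sigma:\xi^{1,2}\le\mathbf R_i(\xi)$ a.e. in $\Omega\times\Y_i$. Taking a countable dense set of $\xi$ and using \eqref{reduced}, we get $\Sigma\in\Kr_i$ a.e. there. In particular $\Sigma$ is bounded.
\end{proof}

The next proposition is the second main step.

\begin{proposition}\label{cell}
Let $\Sigma\in\Kcell$, and let $F+Q$ be a periodic strain, with $F\in L^1(Z;\M)$ and $Q\in\Mb(Z;\M)$. Let $(Q_i)$ be a splitting of $Q$ such that $Q_i\res N=0$ whenever $\Hau(N)=0$. Then
\[
-\int_Z\Sigma:F\,dx_3\,dy\le\sum_i\int\Rr_i(Q_i).
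\]
\end{proposition}

\begin{proof}
\noindent{\bf Step 1: \em Mollification.}
We claim that every decomposition $\E_yv=F'+Q'$ of a periodic strain, with $F'$ integrable, satisfies
\begin{equation}\label{rough}
-\int_Z\Sigma:F'\le\sum_i\int\Rr_i(Q'\res\Y_i)+C\|Q'\res\Gamma\| .
\end{equation}
Choose a bounded Borel representative of $\Sigma$ with values in $\Kr_i$ everywhere on $I\times\Y_i$. Let $\Sigma_r$ be its convolution in $y$ with an even mollifier $\rho_r$ supported in the ball of radius $r$. By Fubini's theorem, $\int\Sigma_r:d\E_yv=\int\Sigma:\E_y(v*\rho_r)=0$. Let $\Gamma_r=\{\dist(\cdot,\Gamma)\le r\}$. By convexity, $\Sigma_r\in\Kr_i$ on $I\times(\Y_i\setminus\Gamma_r)$. Therefore
\[
-\int_Z\Sigma_r:F'=\int_Z\Sigma_r:dQ'\le\sum_i\int\Rr_i(Q'\res\Y_i)+C\|Q'\res\Gamma_r\| .
\]
The left-hand side equals $-\int\Sigma:(F'*\rho_r)$, so \eqref{rough} follows as $r\to0$.

\smallskip
\noindent{\bf Step 2: \em Translation of a smooth jump.}
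Let $O$ be an $i$-chart and $a=(\bar a,\hat a)\in C_c^\infty(O;\R^2\times\R)$. Consider the pair $v_a=\one_{\Y_i}(\bar a,-\hat a\,h)$, extended by zero to $\Y$. Its second component is continuous. With $n=\nabla h/|\nabla h|$, which is $\pm\nu$ on $\Gamma$, its strain is $F_a+W_a$, where
\[
F_a=\one_{\Y_i}\E_y(\bar a,-\hat a\,h)\in L^\infty,\qquad W_a=\big(\bar a\odot n+x_3\hat a\,|\nabla h|\,n\otimes n\big)\,(\Hau\res\Gamma)\otimes\Leb^1_{x_3}.
\]
We call $W_a$ a \emph{smooth $i$-jump}. Translate $v_a$ by a small distance $s>0$ in the direction of $y_2$. The translate of $W_a$ is carried by $\{h=s\}\subset\Y_i$, so the last term of \eqref{rough} vanishes, and
\[
-\int_Z\Sigma:F_a(x_3,y_1,y_2-s)\le\int\Rr_i(W_a).
\]
Since translations are continuous in $L^1$, letting $s\to0$ gives
\begin{equation}\label{model}
-\int_Z\Sigma:F_a\le\int\Rr_i(W_a).
\end{equation}

\smallskip
\noindent{\bf Step 3: \em Subtraction of the jumps.}
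Partition $\partial\Y_i\setminus S$ into countably many Borel sets $A_{ik}$, each contained in an $i$-chart. Then $Q_i\res\Gamma=\sum_kQ_i\res A_{ik}$, a norm-convergent sum of mutually singular measures. By the assumptions on $Q_i$ and the Radon--Nikodym theorem, each term has the form $(J_\nu c)\,(\Hau\res A_{ik})\otimes\Leb^1_{x_3}$ with $c$ integrable. It is therefore a norm limit of smooth $i$-jumps. So, given $\gamma>0$, there are finitely many smooth $i$-jumps $W_{ik}$, with associated functions $F_{ik}$, such that
\[
\Big\|Q\res\Gamma-\sum_{i,k}W_{ik}\Big\|\le\gamma,\qquad\sum_{i,k}\int\Rr_i(W_{ik})\le\sum_i\int\Rr_i(Q_i\res\Gamma)+\gamma .
\]
Apply \eqref{rough} to $F'=F-\sum F_{ik}$ and $Q'=Q-\sum W_{ik}$, noting that $Q'\res\Y_i=Q_i\res\Y_i$. Adding the inequalities \eqref{model}, we obtain
\[
-\int_Z\Sigma:F\le\sum_i\int\Rr_i(Q_i\res\Y_i)+\sum_i\int\Rr_i(Q_i\res\Gamma)+(C+1)\gamma .
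\]
Letting $\gamma\to0$ completes the proof.
\end{proof}

\begin{theorem}\label{hill}
If $\Sigma\in\Khom$ and $(u,E,P)\in\Ahom(0)$, then
\[
\Rhom(P)\ge-\int_{\Omega\times\Y}\Sigma:E\,dx\,dy .
\]
\end{theorem}

\begin{proof}
Since $\omega$ is Lipschitz, we can mollify towards its interior. More precisely, there are finitely many $0\le\chi_k\in C_c^\infty(\tom)$, with $\sum_k\chi_k\le1$ and equality near $\overline\omega$, and probability densities $\rho^k\in C_c^\infty(\R^2)$, such that
\begin{equation}\label{cone}
(\overline\omega\cap\supp\chi_k)+r\supp\rho^k\subset\omega\qquad\text{for all small }r>0 .
\end{equation}
(In a boundary chart, take $\rho^k$ supported in an open interior cone.) Put $\rho_r^k=r^{-2}\rho^k(\cdot/r)$. For $x'\in\omega$, define the test function $\phi_{x'}=\sum_k\chi_k\,\rho^k_r(x'-\cdot)$. Then $\phi_{x'}\ge0$ and $\int_\omega\phi_{x'}\,dx'\le1$ pointwise.

Let $(P_i)$ be a splitting of $P$ with $|P_i|\ll|P|$. By Lemma~\ref{averages}, for any $\phi$ we may apply Proposition~\ref{cell} with $F=E^\phi-(\E u)^\phi$ and $Q_i=P_i^\phi$. Together with \eqref{jensen}, this gives for a.e. $x'\in\omega$
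\[
\int_Z\Sigma(x',\cdot):\big((\E u)^{\phi_{x'}}-E^{\phi_{x'}}\big)\le\sum_i\int\phi_{x'}\,d\Rr_i(P_i).
\]
We integrate over $x'\in\omega$. With convolution in $x'$, the result reads
\begin{equation}\label{mollified}
\int_{\Omega\times\Y}\Sigma:\sum_k\big(\rho_r^k*(\chi_k\E u)-\rho_r^k*(\chi_kE)\big)\,dx\,dy\le\sum_i\int\Rr_i(P_i).
\end{equation}
Let $u_r=\sum_k\rho_r^k*(\chi_ku)$. By \eqref{leibniz},
\[
\sum_k\rho_r^k*(\chi_k\E u)=\E u_r-\sum_k\rho_r^k*B_{\chi_k}u .
\]
As $u$ vanishes outside $\overline\omega$, \eqref{cone} shows that $u_r$ is smooth and compactly supported in $\omega$. So $\E u_r$ does not contribute to \eqref{mollified}, by \eqref{macro}. As $r\to0$, the last sum converges in $L^1(\Omega)$ to $B_{\sum\chi_k}u=0$, and $\sum_k\rho_r^k*(\chi_kE)\to E$ in $L^2(\Omega\times\Y)$. Hence $-\int\Sigma:E\le\sum_i\int\Rr_i(P_i)$. We conclude by Lemma~\ref{splitting}.
\end{proof}

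\subsection{Two-scale quasistatic evolution}\label{evol}
We can now state the limit problem and prove the main result.

\begin{definition}
A \emph{two-scale quasistatic evolution} is a map $t\mapsto(u,E,P)(t)\in\Ahom(w(t))$ such that $P$ has bounded variation in $\Mb(X;\M)$ and, for all $t\in[0,T]$ and all $(u',E',P')\in\Ahom(w(t))$,
\begin{gather}
\Qhom(E(t))\le\Qhom(E')+\Rhom(P'-P(t)),\label{Shom}\\
\Qhom(E(t))+\V_{\Rhom}(P;0,t)=\Qhom(E(0))+\int_0^t\!\!\int_{\Omega\times\Y}\C(y)E:\E\dot w\,dx\,dy\,ds.\label{Ehom}
\end{gather}
\end{definition}

\begin{theorem}[Bu\v{z}an\v{c}i\'c, Vel\v{c}i\'c and \v{Z}ubrini\'c \cite{BVZ}]\label{main}
Let the material be as in Section~\ref{phases}, and let $w:[0,T]\to H^1_{KL}(\tOm)$ be absolutely continuous. Let $(u^\eps,e^\eps,p^\eps,\alpha^\eps)$ be $\eps$-quasistatic evolutions whose initial values satisfy
\[
u_0^\eps\wstar u_0\ \text{ in }BD(\tOm),\qquad e_0^\eps\stwo E_0,\qquad p_0^\eps\wstwo P_0,
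\]
and
\begin{equation}\label{initial}
\delta(\eps)\,\Qhard(p_0^\eps,\alpha_0^\eps)\to0 .
\end{equation}
Then there are a two-scale quasistatic evolution $(u,E,P)$ with initial value $(u_0,E_0,P_0^{1,2})$ and a subsequence along which, for every $t\in[0,T]$,
\begin{equation}\label{convt}
u^\eps(t)\wstar u(t)\ \text{ in }BD(\tOm),\qquad e^\eps(t)\wtwo E(t),\qquad(p^\eps)^{1,2}(t)\wstwo P(t).
\end{equation}
\end{theorem}

\begin{proof}
\noindent{\bf Step 1: \em Compactness.}
The assumptions give $\frac12|z^\eps(0)|_\eps^2\to\Qhom(E_0)$ and $\|p_0^\eps\|_{L^1}\le C$. By \eqref{equi}, the maps $e^\eps$ and $p^\eps$ are uniformly bounded and equicontinuous in time, with values in $L^2(\tOm)$ and $L^1(\tOm)$ respectively. A diagonal argument gives the last two convergences in \eqref{convt} at all rational times, and equicontinuity extends them to all times. The limits satisfy
\begin{equation}\label{AC}
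\|E(t)-E(s)\|_{L^2}+\|P(t)-P(s)\|\le C|\ell(t)-\ell(s)| .
\end{equation}
In particular $P$ has bounded variation.

By (F1), $u^\eps(t)$ is bounded in $BD(\tOm)$. Any weak* cluster point equals $w(t)$ outside $\overline\Omega$, and its strain is obtained from $E(t)+P(t)$ by integrating out $y$. By (F1) again the cluster point is unique, which proves the first convergence in \eqref{convt}. The initial value is the prescribed one by uniqueness of limits. Proposition~\ref{folding} and Lemma~\ref{limitstress} give, for every $t$,
\[
(u,E,P)(t)\in\Ahom(w(t)),\qquad\Sigma(t):=\C(y)E(t)\in\Khom .
\]

\smallskip
\noindent{\bf Step 2: \em Global stability.}
If $(u',E',P')\in\Ahom(w(t))$, then $(u',E',P')-(u,E,P)(t)\in\Ahom(0)$. Theorem~\ref{hill} and convexity give
\[
\Rhom(P'-P(t))\ge-\int_{\Omega\times\Y}\Sigma(t):(E'-E(t))\ge\Qhom(E(t))-\Qhom(E'),
\]
which is \eqref{Shom}.

\smallskip
\noindent{\bf Step 3: \em Energy balance.}
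Fix a partition $0=t_0<\dots<t_n=t$, and let $\Delta_k$ denote the increment from $t_{k-1}$ to $t_k$. Since the dissipation in \eqref{Eeps} is finite, $\Delta_k(u^\eps,z^\eps)\in\Aeps(\Delta_kw)$. We apply Theorem~\ref{lsc} to these increments, sum over $k$, and take the supremum over partitions. We also apply it to the state at time $t$. This gives
\begin{equation}\label{liminfs}
\V_{\Rhom}(P;0,t)\le\liminf_\eps\V_{\Reps}(p^\eps,\alpha^\eps;0,t),\qquad\Qhom(E(t))\le\liminf_\eps\Qeps(e^\eps(t)).
\end{equation}
By dominated convergence, the right-hand side of \eqref{Eeps} tends to that of \eqref{Ehom}. As the hardening energy is non-negative, we obtain ``$\le$'' in \eqref{Ehom}.

For the opposite inequality, the stress $\Sigma_k=\frac12(\Sigma(t_{k-1})+\Sigma(t_k))$ lies in the convex set $\Khom$, and $\int\Sigma_k:\Delta_kE=\Delta_k\Qhom(E)$. Theorem~\ref{hill}, applied to $\Sigma_k$ and to $\Delta_k(u-w,E-\E w,P)\in\Ahom(0)$, yields
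\[
\Delta_k\Qhom(E)+\Rhom(\Delta_kP)\ge\int_{t_{k-1}}^{t_k}\!\int_{\Omega\times\Y}\Sigma_k:\E\dot w\,dx\,dy\,ds .
\]
We sum over $k$ and let the mesh of the partition tend to zero. Since $\Sigma$ is uniformly continuous with values in $L^2$ by \eqref{AC}, this gives ``$\ge$'' in \eqref{Ehom}.
\end{proof}

As in \cite{BVZ}, the energy balance improves the convergence.

\begin{corollary}
Along the subsequence of Theorem~\ref{main}, $e^\eps(t)\stwo E(t)$ and $\delta(\eps)\Qhard(p^\eps(t),\alpha^\eps(t))\to0$ for every $t\in[0,T]$.
\end{corollary}

\begin{proof}
By Step 3, the left-hand side of \eqref{Eeps} converges to that of \eqref{Ehom}. In view of \eqref{liminfs}, the hardening energy tends to zero and $\Qeps(e^\eps(t))\to\Qhom(E(t))$. The latter says that $\C(x'/\eps)^{1/2}e^\eps(t)$ converges strongly two-scale on $\Omega$, and hence so does $e^\eps(t)$. Outside $\Omega$ we have $e^\eps(t)=\E w(t)$.
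\end{proof}

\begin{remark}\label{squares}
Condition \eqref{initial} cannot be replaced by $\delta(\eps)(\|p_0^\eps\|_{L^2}+\|\alpha_0^\eps\|_{L^2})\to0$. The reason is that a thin band may then carry a back stress of order one.

Take a single phase, with $\C={\rm Id}$, $\mathbb H_{\rm kin}=2\,{\rm Id}$, $H_{\rm iso}=1$ and the unit ball as yield set. In polar coordinates $(r,\theta)$ let $\omega=\{\frac12<r<1\}$, $g=r^{-2}\in(1,4)$ and $\xi=\sqrt2\,\mathbf e_r\odot\mathbf e_\theta$. Then $|\xi|=1$, $\tr\xi=0$ and $\dive(g\xi)=0$. We also regard $\xi$ as an element of $\Md$. Write $\delta=\delta(\eps)$ and let $m^\eps=\delta^{-1}\one_{(3/4,r_\eps)}(r)$, where $r_\eps=\frac34+O(\delta)$ is determined by $\int m^\eps r^{-3}\,dr=1$. For $0\le t\le\frac18$ define
\begin{gather*}
e^\eps=\sigma^\eps=tg\,\xi,\qquad p^\eps=(\tfrac t3-1)\,g\,m^\eps\xi,\qquad\alpha^\eps=(2g-1+\tfrac t3g)\,m^\eps,\\
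\bar u^\eps=\sqrt2\,r\,\mathbf e_\theta\int_{1/2}^r\big(t+(\tfrac t3-1)m^\eps(s)\big)s^{-3}\,ds,\qquad u_3^\eps=0 .
\end{gather*}
Then $\E u^\eps=e^\eps+(p^\eps)^{1,2}$ and $|p^\eps|\le\alpha^\eps$. The boundary values of $u^\eps$ are affine in $t$ and independent of $\eps$, so they are those of a fixed smooth $w$.

In the band $\{m^\eps>0\}$ we have $\sigma^\eps-2\delta p^\eps=(1+\delta\alpha^\eps)\xi$ and $\dot p^\eps=\dot\alpha^\eps\xi$ with $\dot\alpha^\eps>0$. Outside it, $p^\eps=0$, $\alpha^\eps=0$ and $|\sigma^\eps|\le\frac12$. As $\dive\sigma^\eps=0$, the left-hand side of \eqref{euler} equals
\[
\int_\Omega\big(|\pi|+\delta\alpha^\eps\beta-(\sigma^\eps-2\delta p^\eps):\pi\big)\,dx .
\]
This is non-negative when $\beta\ge|\pi|$, which implies \eqref{Seps} by convexity. It vanishes for the time derivative of $(u^\eps-w,e^\eps-\E w,p^\eps,\alpha^\eps)$, which gives \eqref{Eeps}. So these are $\eps$-quasistatic evolutions. Along a subsequence their initial values converge as in Theorem~\ref{main}, and $\delta(\|p_0^\eps\|_{L^2}+\|\alpha_0^\eps\|_{L^2})=O(\sqrt\delta)$.

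Every limit in \eqref{convt} has $E(t)=tg\xi$ and $P(t)=(\frac t3-1)g\xi\,m$, where $m\ge0$ is a two-scale limit of $m^\eps$. We have $\int_\Omega g^2m^\eps\,dx=2\pi$, and $m$ is carried by $\{r=\frac34\}$, so $\int g\,dm=\frac{9\pi}8$. Using $\int_\Omega\sigma^\eps:\E\dot w=\int_\Omega\sigma^\eps:\E\dot u^\eps$, we find
\[
\V_{\Rhom}(P;0,t)=\frac{3\pi t}8,\qquad\int_0^t\!\!\int_{\Omega\times\Y}E:\E\dot w\,dx\,dy\,ds=\Qhom(E(t))+\frac{\pi t^2}3 .
\]
Since $\Qhom(E(0))=0$, the balance \eqref{Ehom} fails for every $t\in(0,\frac18]$.
\end{remark}

\end{document}
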